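\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Markov chains that preserve stability]{The Markov chains that preserve stability:\\ coalescence and exclusion on many sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liggett and Vandenberg-Rodes found the birth-death chains that preserve \textit{stability} of the probability generating function. We solve the same problem for arbitrary Markov chains on the finite configurations in $\{0,1,2,\dotsc\}^S$, and on $\{0,\dotsc,N\}^n$. Both answers come from a description of all semigroups that preserve the multivariate stable polynomials of bounded degrees with non-negative coefficients.
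\end{abstract}

\maketitle

\section{Introduction}
Negative dependence is hard to follow through the evolution of a particle system. One approach that works is to watch the zeros of the generating function. A measure is \textit{stable} if its generating polynomial does not vanish when all variables lie in the upper half plane. Borcea, Br\"and\'en and Liggett \cite{BBL} proved that stable measures on $\{0,1\}^n$ are negatively associated, and that symmetric exclusion preserves them. Wagner \cite{wagner} added creation and annihilation of particles.

Liggett and Vandenberg-Rodes \cite{LV} carried the theory to $\N^S$, where $\N=\{0,1,2,\dotsc\}$, by admitting limits of stable measures, which they called \textit{t-stable}. Their main theorem concerns one site: a birth-death chain with infinitely many non-zero rates preserves t-stability exactly when its birth rate is constant and its death rate has the form $d_1k+d_2k^2$. On several sites they showed that independent particles with immigration and linear deaths preserve t-stability, and they reported that quadratic deaths at the individual sites do not.

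We give the complete answer for any set of sites, with no assumption on the type of jumps. Write $|\eta|=\sum_i\eta_i$, and let $e_i$ denote a single particle at $i$.

\begin{thm}\label{main}
Let $S$ be finite or countable. A non-explosive continuous-time Markov chain on $\{\eta\in\N^S:|\eta|<\infty\}$ preserves t-stability if and only if there are non-negative constants $b_i,d_i,a_{ij}$ and $c$ such that its only transitions are
\begin{align*}
\eta&\mapsto\eta+e_i&&\text{at rate } b_i,\\
\eta&\mapsto\eta-e_i+e_j&&\text{at rate } a_{ij}\eta_i,\\
\eta&\mapsto\eta-e_i&&\text{at rate } \eta_i\big(d_i+c(|\eta|-1)\big).
\end{align*}
\end{thm}

Thus the quadratic death rate does extend to many sites, and in exactly one way. Every pair of particles must coalesce at the same rate, wherever the two are located, with the survivor chosen by a fair coin. This is the mechanism of Kingman's coalescent \cite{kingman}. When $S$ is a point we recover the theorem of \cite{LV}, and also learn that no chain with longer jumps qualifies.

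If each site holds at most $N$ particles, the family is larger. Given numbers $m_{ij}\geq0$ for $0\leq i,j\leq n$, with $m_{ii}=0$, put
\[
\sigma^\pm_{ij}(u)=m_{ij}\Big(\frac{u_j}{u_i}\pm1\Big)+m_{ji}\Big(\frac{u_i}{u_j}\pm1\Big),\qquad u\in(0,\infty)^{n+1}.
\]

\begin{thm}\label{box}
A continuous-time Markov chain on $\{0,\dotsc,N\}^n$ preserves stability if and only if there are non-negative constants $b_i,d_i,m_{ij}$ such that its only transitions are
\begin{equation}\label{boxrates}
\begin{aligned}
\eta&\mapsto\eta+e_i&&\text{at rate } (N-\eta_i)\big(b_i+m_{0i}(nN-|\eta|-1)\big),\\
\eta&\mapsto\eta-e_i+e_j&&\text{at rate } m_{ij}\eta_i(N-\eta_j),\\
\eta&\mapsto\eta-e_i&&\text{at rate } \eta_i\big(d_i+m_{i0}(|\eta|-1)\big),
\end{aligned}
\end{equation}
and
\begin{equation}\label{four}
\sigma^-_{ij}(u)+\sigma^-_{kl}(u)+\sigma^+_{il}(u)+\sigma^+_{jk}(u)\geq0
\end{equation}
for all $u$ and all $i,j,k,l\in\{0,\dotsc,n\}$ with $\{i,j\}\cap\{k,l\}=\emptyset$. When $N=1$, only quadruples in which no non-zero index is repeated are included.
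\end{thm}

For $n=1$ condition \eqref{four} is automatic, which settles the finite birth-death chains left aside in \cite{LV}. Since
\begin{equation}\label{infsigma}
\inf_u\sigma^\pm_{ij}(u)=\pm\big(\sqrt{m_{ij}}\pm\sqrt{m_{ji}}\big)^2,
\end{equation}
the condition also holds whenever all $m_{ij}$ with $i\neq j$ lie in $[1,9]$. So there are \textit{asymmetric} exclusion processes that preserve stability. They depend on long-range births and deaths, and on an infinite set of sites they disappear. This gives a converse to the results of \cite{BBL,wagner}.

\begin{cor}\label{feller}
Let $S$ be countably infinite. Consider a Feller process on $\{0,1\}^S$ whose generator has all cylinder functions in its domain. If the process preserves stability, then on cylinder functions its generator is that of a symmetric exclusion process together with independent flips at the individual sites.
\end{cor}

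The difficulty, pointed out in \cite[\S4]{LV}, is that these chains need not preserve stable polynomials with coefficients of both signs. The classification of stability preservers by Borcea and Br\"and\'en \cite{BB} therefore does not apply. Two recent papers come closest. Wei \cite{wei}, following examples of Purbhoo \cite{purbhoo}, determined the generators of semigroups preserving \textit{all} real stable polynomials of bounded degrees. They are the operators of order at most two whose second-order coefficients are non-positive at every real point. This excludes even the quadratic death chain, for which the coefficient is $x(1-x)$. Br\"and\'en \cite{branden} characterized the linear operators preserving real-rooted polynomials with non-negative coefficients in \textit{one} variable.

Theorem \ref{gen} below describes the generators for non-negative coefficients in any number of variables. Its necessary conditions come from colliding zeros, as in \cite{LV,wei}. The main work is to prove them sufficient, and this rests on a decomposition of singular stable quadratic forms (Proposition \ref{split}).

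\section{Stability and t-stability}
We collect the facts that will be used. Let $\H=\{z:\Im z>0\}$ and $\one=(1,\dotsc,1)$.

\begin{defn}
A polynomial in $x=(x_1,\dotsc,x_n)$ is \textit{stable} if it has no zero in $\H^n$, and \textit{real stable} if in addition its coefficients are real. A function is \textit{t-stable} if it is a locally uniform limit of real stable polynomials. The same words apply to a measure $\mu$ on $\N^n$ through its generating function $\sum_\alpha\mu(\alpha)x^\alpha$, and to a measure on $\N^S$ through its finite-dimensional projections. A process \textit{preserves} a class of measures if its law stays in the class whenever it starts there.
\end{defn}

By Hurwitz's theorem, a locally uniform limit of functions without zeros in $\H^n$ either has no zero there or vanishes identically. In particular, the lowest-order homogeneous part of a stable polynomial at a real point is stable. If $f$ is stable and $v_i\geq0$, then $\sum_iv_i\partial_if$ is stable or zero. See \cite{wagner} for these standard facts.

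\begin{thm}\label{facts}\leavevmode
\begin{enumerate}
\item \cite[Theorem 6.1]{COSW} The non-zero coefficients of a homogeneous real stable polynomial all have the same sign.
\item \cite[Theorem 5.3]{COSW} The matrix of a stable quadratic form with non-negative coefficients has exactly one positive eigenvalue.
\item \cite[Theorem 4.5]{BBL} If $f$ is stable with non-negative coefficients and $M\geq\deg f$, then the homogenization $x_0^Mf(x/x_0)$ is stable.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[\S3]{LV}}]\label{lv}
The t-stable probability measures on $\N^n$ are the weak limits of finitely supported stable ones. They are closed under weak limits and projections, and they are negatively associated. Under such a measure, any sum $\eta(T)=\sum_{i\in T}\eta_i$ is distributed as a sum of a Poisson variable and countably many Bernoulli variables, all independent.
\end{thm}

If $g$ is real stable, then $\Im(\partial_ig/g)\leq0$ on $\H^n$, and so $g\,\partial_i\partial_jg\leq\partial_ig\,\partial_jg$ on $\R^n$. Apply this at the origin to a derivative of a generating function, and pass to the limit. We find that t-stable measures satisfy
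\begin{equation}\label{rayleigh}
\mu(\alpha)\,\mu(\alpha+e_i+e_j)\leq\mu(\alpha+e_i)\,\mu(\alpha+e_j),\qquad i\neq j.
\end{equation}
The next estimate will rule out long jumps.

\begin{prop}\label{tail}
Let $X_t$ be $\N$-valued with t-stable laws, and suppose $P(X_t=k)\to1$ as $t\downarrow0$. Then there are numbers $\lambda^\pm_t=(1+o(1))P(X_t=k\pm1)$ such that, for small $t$ and all $j\geq1$,
\[
P\big(\pm(X_t-k)\geq j\big)\leq(\lambda^\pm_t)^j/j!.
\]
\end{prop}
\begin{proof}
Use Theorem \ref{lv} to write $X_t=k'+Z^+-Z^-$. Here $k'$ is the number of Bernoulli summands with mean above $1/2$, $Z^-$ counts how many of these equal zero, and $Z^+$ is the sum of all other summands. Let $\lambda^\pm_t=\E Z^\pm$. Then
\[
2P(X_t=k)-1\leq|\E(-1)^{X_t}|\leq e^{-2(\lambda^+_t+\lambda^-_t)}.
\]
Hence $\lambda^\pm_t\to0$, and $k'=k$ for small $t$. The tail bound follows from $\E\binom{Z^\pm}{j}\leq(\lambda^\pm_t)^j/j!$. Finally,
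\[
\lambda^\pm_t\geq P(X_t=k\pm1)\geq P(Z^\mp=0)P(Z^\pm=1)\geq(1-\lambda_t^\mp)(1-\lambda_t^\pm)\lambda^\pm_t.\qedhere
\]
\end{proof}

\section{Semigroups on polynomials with non-negative coefficients}
For $\kappa\in\{1,2,\dotsc,\infty\}^n$, let $V_\kappa$ be the space of real polynomials of degree at most $\kappa_i$ in each $x_i$. Let $K_\kappa$ consist of $0$ and the stable members of $V_\kappa$ with non-negative coefficients. A linear map $L:V_\kappa\to\R[x]$ has a unique expansion $L=\sum_{\gamma\leq\kappa}P_\gamma(x)\partial^\gamma$, and
\[
\gamma!\,P_\gamma(w)=L[(x-w)^\gamma](w).
\]
We say that $L$ has \textit{order at most two} if $P_\gamma=0$ for $|\gamma|\geq3$. Equivalently, $Lf(w)=0$ whenever $f$ vanishes to order at least three at $w$. It is enough to check this for $w$ in a non-empty open set.

\begin{defn}
Let $w\in(\R\setminus\{0\})^n$, and set $x_0=w_0=1$. A \textit{test polynomial at $w$} is a member of $V_\kappa$ of the form
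\begin{equation}\label{test}
\Big(\frac{x_i}{w_i}-\frac{x_k}{w_k}\Big)\Big(\frac{x_j}{w_j}-\frac{x_l}{w_l}\Big),\qquad w_i,w_j>0>w_k,w_l,
\end{equation}
with indices in $\{0,\dotsc,n\}$. The map $L$ satisfies the \textit{sign condition} if $LG(w)\leq0$ for every such $w$ and every test polynomial $G$ at $w$.
\end{defn}

Call a polynomial \textit{decomposable} if it is a product of affine forms with non-negative coefficients. Up to a constant, these are the generating functions of finitely many independently placed particles, a class studied in \cite{liggettNA}. Monomials and test polynomials are decomposable.

\begin{thm}\label{gen}
Let all $\kappa_i$ be finite, and let $L:V_\kappa\to V_\kappa$ be linear. The following are equivalent.
\begin{enumerate}
\item[(a)] $e^{tL}K_\kappa\subset K_\kappa$ for all $t\geq0$.
\item[(b)] $e^{tL}f\in K_\kappa$ for all $t\geq0$ and all decomposable $f\in V_\kappa$.
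\item[(c)] The matrix of $L$ in the monomial basis is non-negative off the diagonal, $L$ has order at most two, and $L$ satisfies the sign condition.
\end{enumerate}
\end{thm}

\subsection{Colliding zeros}
Clearly (a) implies (b). Under (b), monomials give the signs of the off-diagonal entries. The rest of (c) follows from the next statement, in which $\kappa$ may have infinite entries. The argument is a variant of those in \cite[\S4]{LV} and \cite{wei}.

\begin{prop}\label{collide}
Let $L:V_\kappa\to\R[x]$ be linear. Suppose that for each decomposable $f\in V_\kappa$ there are t-stable functions $f_t$ with $f_t=f+tLf+o(t)$ locally uniformly as $t\downarrow0$. Then $L$ has order at most two and satisfies the sign condition.
\end{prop}
\begin{proof}
Let $f\in V_\kappa$ be a product of $m\geq2$ non-constant affine forms with non-negative coefficients, all vanishing at $w\in\R^n$. Then $f(w+s\one)=Cs^m$ with $C>0$, and
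\[
t^{-1}f_t(w+t^{1/m}s\one)\longrightarrow Cs^m+Lf(w)
\]
locally uniformly in $s$. By Hurwitz's theorem the limit has only real zeros. Hence $Lf(w)\leq0$ if $m=2$, and $Lf(w)=0$ if $m\geq3$. Apply this to the test polynomials, and to $(x-w)^\gamma$ with $w\in(-\infty,0)^n$.
\end{proof}

\subsection{Singular quadratic forms}
The following proposition explains why four indices suffice in the sign condition.

\begin{prop}\label{split}
Let $w\in(\R\setminus\{0\})^{n+1}$. Let $q(x_0,\dotsc,x_n)$ be a stable quadratic form with non-negative coefficients and $\nabla q(w)=0$. Then $q$ is a non-negative combination of the products \eqref{test}.
\end{prop}
\begin{proof}
After rescaling the variables, $w_j=1$ on a set $I_+$ and $w_j=-1$ on its complement $I_-$. Let $\mathcal C$ be the polyhedral cone generated by the products $(x_i+x_k)(x_j+x_l)$ with $i,j\in I_+$ and $k,l\in I_-$. Let $\mathcal H$ be the closed set of forms whose matrix $H$ has non-negative entries, has at most one positive eigenvalue, and satisfies $Hw=0$. By Theorem \ref{facts}(2) it is enough to prove $\mathcal H\subset\mathcal C$.

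Suppose this fails. Then some linear functional $\psi$ is non-negative on $\mathcal C$ and has a negative minimum $-\delta$ on the compact set $\{q\in\mathcal H:q(\one)=1\}$. Let $q$ be a minimizer, with matrix $H$, and put $\phi(p)=\psi(p)+\delta p(\one)$. Then
\begin{equation}\label{phi}
\phi\geq0\text{ on }\mathcal H,\qquad\phi(q)=0,\qquad\phi>0\text{ on }\mathcal C\setminus\{0\}.
\end{equation}
We will move $q$ inside $\mathcal H$ in a direction belonging to $-\mathcal C$.

On $E=\R^{n+1}/\ker H$ the matrix $H$ induces a non-degenerate bilinear form $\langle\cdot,\cdot\rangle$ with one positive square. Call $v$ \textit{timelike} if $\langle v,v\rangle>0$ and \textit{null} if $\langle v,v\rangle=0$. Let $v_j\in E$ be the image of the $j$-th basis vector. The sum $\bar v=\sum_jv_j$ is timelike, and every $v_j$ lies in the Lorentz cone
\[
\Lambda=\{v:\langle v,v\rangle\geq0,\ \langle v,\bar v\rangle\geq0\}.
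\]
The condition $Hw=0$ says that
\begin{equation}\label{balance}
\sum_{j\in I_+}v_j=\sum_{j\in I_-}v_j.
\end{equation}
Any two vectors of $\Lambda$ have non-negative product, and $\langle v,\bar v\rangle>0$ for $v\in\Lambda\setminus\{0\}$. Hence every family in $\Lambda$ satisfying \eqref{balance} has as its Gram matrix the matrix of a form in $\mathcal H$.

\textit{Claim.} There are $i\in I_+$ and $k\in I_-$ with $v_i,v_k\neq0$, and a non-zero $z\in E$, such that $\langle z,v_j\rangle\geq0$ for all $j$ and each of $v_i,v_k$ is either timelike or orthogonal to $z$.

If one of the vectors is timelike, pair it with any non-zero vector from the other side of \eqref{balance}, and take $z$ to be the latter. If non-zero null vectors $v_i,v_k$ from opposite sides are parallel, take $z=v_k$. In the remaining case all non-zero $v_j$ are null, so they lie on extreme rays of $\Lambda$. They therefore determine the vertices of the polytope
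\[
\Pi=\{v\in\operatorname{cone}(v_0,\dotsc,v_n):\langle v,\bar v\rangle=1\},
\]
and each vertex comes from only one of $I_+$ and $I_-$. Both sides of \eqref{balance} equal the timelike vector $\bar v/2$, so each side supplies at least two vertices. A two-dimensional Lorentz cone has only two null rays, so $\dim\Pi=\dim E-1\geq2$. The graph of a polytope is connected. Thus some edge of $\Pi$ joins a vertex from $I_+$ to a vertex from $I_-$. This edge is a proper face, and a functional $\langle z,\cdot\rangle$ supporting it proves the claim.

Now add $-\epsilon z+C\epsilon^2\bar v$ to both $v_i$ and $v_k$. This preserves \eqref{balance}. If $v_i$ is null, its new square is
\[
\epsilon^2\big(\langle z,z\rangle+2C\langle v_i,\bar v\rangle\big)+O(\epsilon^3),
\]
and similarly for $v_k$. So for $C$ large and $\epsilon$ small the new vectors lie in $\Lambda$. The corresponding form in $\mathcal H$ is
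\[
q_\epsilon=q-2\epsilon(x_i+x_k)\ell+O(\epsilon^2),\qquad\ell=\sum_j\langle z,v_j\rangle x_j.
\]
The linear form $\ell$ is non-zero and has non-negative coefficients. By \eqref{balance} their sums over $I_+$ and $I_-$ agree. Hence $\ell$ is a non-negative combination of forms $x_j+x_l$ with $j\in I_+$ and $l\in I_-$, and $(x_i+x_k)\ell\in\mathcal C\setminus\{0\}$. This gives $\phi(q_\epsilon)<0$ for small $\epsilon>0$, contradicting \eqref{phi}.
\end{proof}

\subsection{Smooth polynomials}
For the rest of this section $\kappa$ is finite. To treat zeros at infinity on the same footing as the others, we use the rotations
\[
R_\theta f(x)=\prod_i(\cos\theta_i-x_i\sin\theta_i)^{\kappa_i}\,f(y),\qquad y_i=\frac{x_i\cos\theta_i+\sin\theta_i}{\cos\theta_i-x_i\sin\theta_i}.
\]
They form an action of $\R^n$ on $V_\kappa$ that preserves real stability. The map $x\mapsto y$ is a local diffeomorphism away from its poles. So if $L$ has order at most two, then so does $L_\theta=R_\theta LR_{-\theta}$. Put
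\[
D=\sum_i\partial_i,\qquad J=\frac{d}{ds}R_{s\one}\Big|_{s=0}=\sum_i\big((1+x_i^2)\partial_i-\kappa_ix_i\big),\qquad W=-J^2.
\]
The operator $W$ has order at most two and commutes with every $R_\theta$. Call $f\in V_\kappa$ \textit{smooth} if no $R_\theta f$ vanishes to order two or more at the origin. The next three propositions adapt Nuij's treatment of strictly hyperbolic polynomials \cite{nuij} to this setting.

\begin{prop}\label{open}
If $f\in V_\kappa$ is smooth and stable, then every $g\in V_\kappa$ close enough to $f$ is stable.
\end{prop}
\begin{proof}
Define the polynomial
\[
\hat g(z)=\prod_j(1+z_j)^{\kappa_j}\;g\Big(\ii\frac{1-z_1}{1+z_1},\dotsc,\ii\frac{1-z_n}{1+z_n}\Big).
\]
Then $g$ is stable exactly when $\hat g$ has no zero in the open unit polydisc. For real $\theta$ and $\zeta_j=e^{2\ii\theta_j}$,
\[
\hat g(e^{2\ii\tau}\zeta)=2^{|\kappa|}e^{\ii\kappa\cdot(\theta+\tau\one)}\,(R_{\theta+\tau\one}g)(0).
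\]
Since $f$ is real, it has no zeros with all coordinates in the lower half plane either. Hence $s\mapsto\hat f(s\zeta)$ has degree $|\kappa|$, with leading coefficient $\zeta^\kappa f(-\ii\one)$, and all of its zeros lie on the unit circle.

These zeros are simple. Indeed, the derivative of $(R_{\theta+\tau\one}f)(0)$ in $\tau$ is $(DR_{\theta+\tau\one}f)(0)$. At a zero, this is the sum of the coefficients of the linear part of $R_{\theta+\tau\one}f$. That part is non-zero by smoothness, and its coefficients have one sign by Theorem \ref{facts}(1).

So the real function $\tau\mapsto(R_{\theta+\tau\one}f)(0)$ changes sign at $|\kappa|$ points that are distinct modulo $\pi$. By compactness of the torus, the same holds for all $\theta$ and all $g$ near $f$. For such $g$ we also have $\hat g(0)\neq0$, and therefore $\hat g(s\zeta)\neq0$ for all $|s|<1$ and all $\zeta$ on the torus.

Suppose that $\hat g$ has a zero in the open polydisc. Let $r\in(0,1)$ be the least radius of a closed polydisc about $0$ containing a zero. For $\rho<r$, the maximum of $|1/\hat g|$ on the polydisc of radius $\rho$ is attained on the torus of radius $\rho$. It therefore stays bounded as $\rho\uparrow r$, which is a contradiction.
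\end{proof}

Suppose a real stable $g\in V_\kappa$ vanishes to order exactly $m\geq2$ at the origin. Let $h$ be plus or minus its homogeneous part of degree $m$, with the sign chosen so that the coefficients are non-negative. Define the quadratic form
\[
Q_g=D^{m-2}h\in V_\kappa.
\]
Note that
\begin{equation}\label{WQ}
WQ_g(0)=-D^2Q_g=-m!\,h(\one)<0.
\end{equation}
In \cite{LV} a multiple zero was magnified at scale $\sqrt t$ to follow it forward in time. We use the same scaling backward in time.

\begin{prop}\label{back}
Let $g$ be as above, and let $U:V_\kappa\to V_\kappa$ have order at most two. If $e^{-sU}g$ is stable for all small $s>0$, then $UQ_g(0)\geq0$.
\end{prop}
\begin{proof}
Changing the sign of $g$ if necessary, assume that its lowest part is $h$. Write $U=\sum_\gamma P_\gamma\partial^\gamma$ and $U_0=\sum_{|\gamma|=2}P_\gamma(0)\partial^\gamma$, and let $S_\rho f(x)=f(\rho x)$. As $\rho\downarrow0$ we have $\rho^2S_\rho US_\rho^{-1}\to U_0$ on $V_\kappa$, and $\rho^{-m}S_\rho g\to h$. Hence
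\[
\rho^{-m}S_\rho e^{-\rho^2U}g\longrightarrow e^{-U_0}h,
\]
and the limit is real stable. On the diagonal $x=s\one$ it equals
\[
h(\one)s^m-(U_0h)(\one)s^{m-2}+\cdots.
\]
The zeros of this polynomial are real, and the sum of their squares is $2(U_0h)(\one)/h(\one)$. Thus $UQ_g(0)=D^{m-2}U_0h=(m-2)!\,(U_0h)(\one)\geq0$.
\end{proof}

\begin{prop}\label{dense}
Every non-zero $f\in K_\kappa$ is a limit of smooth stable polynomials in which every monomial $x^\gamma$, $\gamma\leq\kappa$, has a positive coefficient.
\end{prop}
\begin{proof}
Substitute $(x_i+\delta)/(1+\delta x_i)$ for $x_i$ and multiply by $\prod_i(1+\delta x_i)^{\kappa_i}$. For $0<\delta<1$ this keeps $f$ stable and makes all coefficients positive. So we may assume they are positive from the start. It then suffices to show that $e^{tW}f$ is stable and smooth for $t>0$.

Let $g\in V_\kappa$ be stable and $x\in\H^n$. As a polynomial in $x_i$ alone, $g$ has some number $k\leq\kappa_i$ of zeros $r$, all with $\Im r\leq0$. The $i$-th term of $Jg/g$ is
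\[
\sum_r\frac{1+rx_i}{x_i-r}-(\kappa_i-k)x_i.
\]
Its imaginary part is negative, because
\[
|x_i-r|^2\,\Im\frac{1+rx_i}{x_i-r}=(1+|x_i|^2)\Im r-(1+|r|^2)\Im x_i<0.
\]
Hence $1+sJ$ preserves real stability for every real $s$. So does the invertible operator
\[
e^{tW}=\lim_{p\to\infty}\big[(1-\sqrt{t/p}\,J)(1+\sqrt{t/p}\,J)\big]^p.
\]
If $R_\theta e^{tW}f$ vanished to order two or more at the origin, Proposition \ref{back} with $U=W$ would contradict \eqref{WQ}.
\end{proof}

\begin{proof}[Proof that (c) implies (a) in Theorem \ref{gen}]
The set $K_\kappa$ is closed, so it is enough to consider a smooth stable $f$ with all coefficients positive. Fix $T>0$. By the first condition in (c), all coefficients of $e^{tL}f$ are positive for $0\leq t\leq T$. For small $\epsilon>0$ the same is then true of
\[
f_t=e^{t(L+\epsilon W)}f,\qquad0\leq t\leq T.
\]
We show that $f_T$ is stable. The result follows on letting $\epsilon\downarrow0$.

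Let $\tau$ be the supremum of those $t\leq T$ for which $f_s$ is stable for all $s\leq t$. Then $\tau>0$ by Proposition \ref{open}, and $f_\tau$ is stable by Hurwitz's theorem. If $f_\tau$ is smooth, Proposition \ref{open} forces $\tau=T$ and we are done.

Suppose instead that $g=R_\theta f_\tau$ vanishes to order $m\geq2$ at the origin. Let $h$ and $Q=Q_g$ be as above. Proposition \ref{back} with $U=L_\theta+\epsilon W$, together with \eqref{WQ}, gives $L_\theta Q(0)>0$. Choose $\theta'$ close to $\theta$ so that
\begin{itemize}
\item $L_{\theta'}Q(0)>0$,
\item the stable polynomial $f^*=R_{\theta-\theta'}f_\tau$ has positive coefficients, and
\item all the numbers $w_i=\tan\theta'_i$ are finite and non-zero.
\end{itemize}
Let $\Sigma$ be the diagonal matrix with entries $\cos^2\theta'_i$, and let $C=\prod_i(\cos\theta_i')^{\kappa_i}$. For any $p\in V_\kappa$,
\begin{equation}\label{local}
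R_{\theta'}p(x)=\big(C+O(|x|)\big)\,p\big(w+\Sigma^{-1}x+O(|x|^2)\big).
\end{equation}
Since $g=R_{\theta'}f^*$, the lowest part of $f^*(w+y)$ is a multiple of $h(\Sigma y)$.

Now we use positivity. By Theorem \ref{facts}(3) the homogenization of $f^*$ is stable. Its lowest part at the point $(1,w)$ is a multiple of $h(\Sigma(x-x_0w))$, which is therefore stable. Differentiating $m-2$ times in the direction $(0,\Sigma^{-1}\one)$ shows that
\[
q(x_0,x)=Q(\Sigma(x-x_0w))
\]
is stable. Its coefficients have one sign, and setting $x_0=0$ shows that they are non-negative. Also $\nabla q(1,w)=0$. By Proposition \ref{split}, the polynomial $G(x)=q(1,x)\in V_\kappa$ is a non-negative combination of products \eqref{test}. There is no cancellation in such a sum, so each product that occurs lies in $V_\kappa$. The sign condition gives $LG(w)\leq0$.

On the other hand, \eqref{local} shows that $R_{\theta'}G-CQ$ vanishes to order at least three at the origin. Hence
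\[
C\,L_{\theta'}Q(0)=(L_{\theta'}R_{\theta'}G)(0)=(R_{\theta'}LG)(0)=C\,LG(w).
\]
So $LG(w)>0$, a contradiction.
\end{proof}

\section{Exclusion Processes}
We now translate Theorem \ref{gen} into statements about rates. The first two propositions will also be needed for unbounded occupation numbers. So let $N\in\{1,2,\dotsc,\infty\}$, $\kappa=(N,\dotsc,N)$ and $\mathcal X=\{\alpha\in\N^n:\alpha\leq\kappa\}$.

Suppose that finitely many types of jump $\alpha\mapsto\alpha+\xi$ occur on $\mathcal X$, at rates $r_\xi(\alpha)$, with $r_\xi(\alpha)=0$ if $\alpha+\xi\notin\mathcal X$. The generator acts on generating functions by
\[
Lx^\alpha=x^\alpha\sum_{\xi\neq0}r_\xi(\alpha)(x^\xi-1).
\]
If $\Delta_i$ denotes the forward difference in $\alpha_i$, then for $\gamma\in\mathcal X$
\[
L\Big[\prod_i(x_i/w_i-1)^{\gamma_i}\Big](w)=\sum_{\xi\neq0}(\Delta^\gamma r_\xi)(0)\,(w^\xi-1).
\]
By Newton interpolation, $L$ has order at most two exactly when every $r_\xi$ is a polynomial of degree at most two on $\mathcal X$. Put
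\[
A_{ij}(w)=\sum_{\xi\neq0}(\Delta_i\Delta_jr_\xi)(0)\,(w^\xi-1),\qquad A_{0j}=A_{j0}=A_{00}=0,
\]
for $1\leq i,j\leq n$, with $i\neq j$ if $N=1$. The sign condition then reads
\begin{equation}\label{signA}
A_{ij}+A_{kl}\leq A_{il}+A_{jk}\qquad\text{whenever }w_i,w_j>0>w_k,w_l.
\end{equation}
Here the indices run over $\{0,\dotsc,n\}$, and no non-zero index is repeated if $N=1$.

The matrices in the next proposition are not required to form a semigroup. This lets us apply it to projections.

\begin{prop}\label{rates}
Let $p_t$ be stochastic matrices on $\mathcal X$ such that, for each $\alpha$,
\[
p_t(\alpha,\cdot)=\delta_\alpha+tq(\alpha,\cdot)+o(t)\quad\text{in }\ell^1.
\]
Suppose that $\mu p_t$ is t-stable whenever $\mu$ has a decomposable generating function. Then $r_\xi(\alpha)=q(\alpha,\alpha+\xi)$ vanishes for all non-zero $\xi$ other than $\pm e_i$ and $e_j-e_i$. Each $r_\xi$ is a polynomial of degree at most two, and \eqref{signA} holds.
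\end{prop}
\begin{proof}
Apply Proposition \ref{tail} to the number of particles in a set $T$ under $p_t(\alpha,\cdot)$. Here $\lambda_t^\pm=O(t)$, so this number changes by two or more with probability $O(t^2)$. Thus every jump $\xi$ of positive rate has $|\sum_{i\in T}\xi_i|\leq1$. Taking $T=\{i:\xi_i>0\}$ and $T=\{i:\xi_i<0\}$ gives the first assertion.

With $T=\{1,\dotsc,n\}$, the same proposition gives
\[
\sum_{|\beta|\geq|\alpha|+2}p_t(\alpha,\beta)R^{|\beta|}=O(t^2)\quad\text{for every }R>0.
\]
So $\sum_\beta p_t(\alpha,\beta)x^\beta=x^\alpha+tLx^\alpha+o(t)$ locally uniformly, and Proposition \ref{collide} applies.
\end{proof}

\begin{prop}\label{meanfield}
Suppose that $A_{ij}=B_{ij}+B_{ji}$ for $i,j\geq1$, where $m_{ij}\geq0$, $m_{ii}=0$ and
\begin{equation}\label{B}
B_{ij}=m_{ij}\Big(1-\frac{w_j}{w_i}\Big)+c_{ij}\Big(\frac1{w_i}-1\Big)+g_{ij}(w_i-1).
\end{equation}
Then \eqref{signA} holds if and only if there are $m_{i0},m_{0i}\geq0$ such that $c_{ij}=m_{i0}$ and $g_{ij}=m_{0i}$ for all $j$ (all $j\neq i$ if $N=1$), and \eqref{four} holds.
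\end{prop}
\begin{proof}
Assume \eqref{signA}, and fix $i\geq1$. As $w_i\to0$,
\[
w_iA_{ij}\to c_{ij}-m_{ij}w_j\quad(j\neq0,i),\qquad w_iA_{ii}\to2c_{ii},
\]
while the entries not involving $i$ do not depend on $w_i$. In each of the following instances of \eqref{signA}, multiply by $w_i$, let $w_i\to0$, and then let the other variables tend to zero.
\begin{itemize}
\item The quadruple $(0,0,i,j)$ gives $A_{ij}\leq0$ for $w_i,w_j<0$. Hence $c_{ij}\geq0$.
\item For distinct $i,j,k\geq1$, the quadruple $(0,j,i,k)$ gives $A_{ik}\leq A_{ij}$ for $w_j>0>w_i,w_k$. Hence $c_{ik}\geq c_{ij}$, and by symmetry they are equal.
\item For $N\geq2$ and $j\neq i$, the quadruples $(i,i,j,j)$ and $(j,j,i,i)$ give $A_{ii}+A_{jj}\leq2A_{ij}$ whenever $w_iw_j<0$. The two signs of $w_i$ yield $c_{ii}=c_{ij}$.
\end{itemize}
So $c_{ij}$ is a non-negative constant $m_{i0}$. Replacing each $w_j$ by $1/w_j$ exchanges $c$ with $g$ and transposes $m$. Hence $g_{ij}$ is a non-negative constant $m_{0i}$. (If $n=N=1$ there is nothing to prove, and we take both constants to be zero.)

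Now let $c$ and $g$ have this form. Put $\varphi_0=0$ and $\varphi_i=m_{i0}(1/w_i-1)+m_{0i}(w_i-1)$. Inequality \eqref{signA} is unchanged if $A_{ij}$ is replaced by $A_{ij}-\varphi_i-\varphi_j$. Recalling that $w_0=1$, we have
\[
A_{ij}-\varphi_i-\varphi_j=m_{ij}\Big(1-\frac{w_j}{w_i}\Big)+m_{ji}\Big(1-\frac{w_i}{w_j}\Big),\qquad0\leq i,j\leq n.
\]
With $u_j=|w_j|$, the right side equals $-\sigma^-_{ij}(u)$ if $w_iw_j>0$, and $\sigma^+_{ij}(u)$ if $w_iw_j<0$. So \eqref{signA} is \eqref{four} restricted to $u_0=1$ and $0\notin\{k,l\}$. Neither restriction matters, since \eqref{four} is invariant under scaling $u$ and under $(i,j,k,l)\mapsto(k,l,i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
Suppose that the chain preserves stability, so that Proposition \ref{rates} applies. We may take each $r_\xi$ to have degree at most $N$ in each variable. If such a polynomial vanishes on the face $\alpha_i=0$ of $\mathcal X$, it is divisible by $\alpha_i$. If it vanishes on the face $\alpha_i=N$, it is divisible by $N-\alpha_i$. As the total degree is at most two,
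\begin{align*}
r_{e_j-e_i}(\alpha)&=m_{ij}\alpha_i(N-\alpha_j),\\
r_{-e_i}(\alpha)&=\alpha_i\Big(d_i+\sum_jc_{ij}(\alpha_j-\delta_{ij})\Big),\\
r_{e_i}(\alpha)&=(N-\alpha_i)\Big(b_i+\sum_jg_{ij}(N-\alpha_j-\delta_{ij})\Big).
\end{align*}
When $N=1$ the terms with $j=i$ vanish on $\mathcal X$. Evaluating at $e_i$ and at $\kappa-e_i$ shows that $m_{ij},d_i,b_i\geq0$. Taking second differences gives $A_{ij}=B_{ij}+B_{ji}$ with $B$ as in \eqref{B}. Proposition \ref{meanfield} now yields \eqref{boxrates} and \eqref{four}.

Conversely, the rates \eqref{boxrates} are non-negative on $\mathcal X$ and have degree at most two. By Proposition \ref{meanfield}, \eqref{four} implies the sign condition. So Theorem \ref{gen} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{feller}]
Let $\mathcal G$ be the generator. Fix a finite $F\subset S$ with at least two sites, and a configuration $\zeta$ on $S\setminus F$. Let $p_t(\alpha,\cdot)$ be the law of the restriction to $F$ at time $t$, starting from $(\alpha,\zeta)$. These matrices satisfy the hypotheses of Proposition \ref{rates}, and nothing else was used in the ``only if'' part of Theorem \ref{box}. So their derivative at $t=0$ has the form \eqref{boxrates} and satisfies \eqref{four}, with constants that may depend on $(F,\zeta)$. Below, $\zeta$ is the restriction of $\eta$ to $S\setminus F$.

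If $\eta_i=1$, $\eta_j=0$ and $i,j\in F$, then $m_{ij}^{F,\zeta}=\mathcal G1_{\{\eta_i=0,\eta_j=1\}}(\eta)$. The right side is continuous in $\eta$. Since $F$ is arbitrary, it is unaffected by changing finitely many other coordinates. It is therefore a constant $m_{ij}$. Next, for $\eta_i=1$,
\[
\mathcal G1_{\{\eta_i=0\}}(\eta)=d_i^{F,\zeta}+m_{i0}^{F,\zeta}(\eta(F)-1)+\sum_{j\in F}m_{ij}(1-\eta_j).
\]
The left side is bounded, so $\sum_jm_{ij}<\infty$, and the function
\[
E_i(\eta)=\mathcal G1_{\{\eta_i=0\}}(\eta)-\sum_{j\in S}m_{ij}(1-\eta_j)
\]
is continuous and non-negative on $\{\eta_i=1\}$. Its increment in the coordinate $j\neq i$ equals $m_{i0}^{F,\zeta}$ for any $F$ containing $i$ and $j$. For fixed $\eta$ this increment is thus the same for all $j$, and by uniform continuity it tends to $0$ as $j\to\infty$. Hence $m_{i0}^{F,\zeta}=0$, and $E_i$ is a constant $d_i$.

In the same way $m_{0i}^{F,\zeta}=0$, and an empty site $i$ is filled at rate $b_i+\sum_jm_{ji}\eta_j$ for a constant $b_i\geq0$. Finally, \eqref{four} for the quadruple $(0,0,i,j)$ and \eqref{infsigma} give $m_{ij}=m_{ji}$. So for every $(F,\zeta)$ the rates agree with those of symmetric exclusion with rates $m_{ij}$ and flips at rates $b_i,d_i$.
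\end{proof}

\section{Markov Chains on $\{0,1,2,\dotsc\}^S$}
It remains to prove Theorem \ref{main}. As usual, each state has a finite total jump rate. We begin with the ``only if'' part, so assume that the chain preserves t-stability.

Fix a finite $F\subset S$, identified with $\{1,\dotsc,n\}$. Start the chain from $\alpha\in\N^F$, with no particles elsewhere, and let $p_t(\alpha,\cdot)$ be the law of its restriction to $F$. Proposition \ref{rates} applies with $N=\infty$. Any given transition takes place inside some $F$, so the chain has only births, deaths and moves of a single particle. The polynomials $r_{e_i}$ and $r_{e_j-e_i}$ are its birth and move rates. The polynomial $r_{-e_i}$ is the death rate at $i$ plus the rate of moves from $i$ to $S\setminus F$.

\begin{prop}\label{births}
Each $r_{e_i}$ is constant.
\end{prop}
\begin{proof}
Let $j\neq i$ and $s>0$, and put $\nu_t=(s\delta_\alpha+\delta_{\alpha+e_j})p_t$. The generating function $x^\alpha(s+x_j)$ is decomposable, so $\nu_t$ satisfies \eqref{rayleigh}. Now $\nu_t(\alpha)\to s$ and $\nu_t(\alpha+e_j)\to1$, while
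\begin{align*}
\nu_t(\alpha+e_i)&=t\big(s\,r_{e_i}(\alpha)+r_{e_i-e_j}(\alpha+e_j)\big)+o(t),\\
\nu_t(\alpha+e_i+e_j)&=t\,r_{e_i}(\alpha+e_j)+o(t).
\end{align*}
Letting $t\downarrow0$ and then $s\to\infty$ gives $r_{e_i}(\alpha+e_j)\leq r_{e_i}(\alpha)$. A non-negative polynomial that is non-increasing in $\alpha_j$ on $\N^F$ does not depend on $\alpha_j$. So $r_{e_i}(\alpha)=\beta(\alpha_i)$ for some polynomial $\beta$.

As in \cite{LV}, we now compare one birth with two. Start from $ke_i$, and let $X_t$ be the number of particles at $i$. Then
\[
P(X_t=k+1)=t\beta(k)+o(t),\qquad P(X_t\geq k+2)\geq\tfrac12t^2\beta(k)\beta(k+1)+o(t^2).
\]
Proposition \ref{tail} gives $\beta(k)\beta(k+1)\leq\beta(k)^2$. If $\beta$ were not constant, it would eventually be positive and strictly increasing, which is impossible.
\end{proof}

\begin{prop}\label{moves}
There are constants $a_{ij},d_i',c\geq0$ such that $r_{e_j-e_i}(\alpha)=a_{ij}\alpha_i$ and $r_{-e_i}(\alpha)=\alpha_i(d'_i+c(|\alpha|-1))$.
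\end{prop}
\begin{proof}
These polynomials have degree at most two and vanish when $\alpha_i=0$. So
\[
r_{e_j-e_i}=\alpha_i\Big(a_{ij}+\sum_ka_{ijk}(\alpha_k-\delta_{ik})\Big),\qquad
r_{-e_i}=\alpha_i\Big(d'_i+\sum_kc_{ik}(\alpha_k-\delta_{ik})\Big).
\]
All the constants are non-negative, because the rates are non-negative on $\N^F$. By Proposition \ref{births} the births contribute nothing to $A$. Hence $A_{ik}=B_{ik}+B_{ki}$, where
\[
B_{ik}=c_{ik}\Big(\frac1{w_i}-1\Big)+\sum_{j\neq i}a_{ijk}\Big(\frac{w_j}{w_i}-1\Big).
\]
The quadruple $(0,0,i,k)$ in \eqref{signA} gives $A_{ik}\leq0$ on $(-\infty,0)^n$. Multiplying by $w_i$ and letting $w_i\uparrow0$, we obtain
\[
c_{ik}+\sum_{j\neq i}a_{ijk}w_j\geq0\quad\text{for all negative }w_j.
\]
Therefore every $a_{ijk}$ is zero.

Now $B$ has the form \eqref{B} with $m=g=0$. By Proposition \ref{meanfield}, $c_{ik}=m_{i0}$ for all $k$, and \eqref{four} holds. For the quadruple $(0,j,k,k)$ it says
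\[
m_{j0}\Big(\frac{u_0}{u_j}-1\Big)+m_{k0}\Big(\frac{u_0}{u_k}+1\Big)\geq0.
\]
Letting $u_0\downarrow0$ gives $m_{j0}\leq m_{k0}$ for all $j\neq k$, so these numbers have a common value $c$.
\end{proof}

Since $F$ was arbitrary, all births have constant rates and all moves have rates $a_{ij}\eta_i$. Subtracting the moves out of $F$ from $r_{-e_i}$ leaves the death rate $\eta_i(d_i+c(|\eta|-1))$. Here $d_i$ is the death rate in the state $e_i$, and $c$ is then determined by the death rate in the state $2e_i$. So neither depends on $F$, and the ``only if'' part is proved.

\begin{proof}[Proof of the ``if'' direction in Theorem \ref{main}]
Fix a finite $F\subset S$ and an integer $M\geq1$. We first consider two chains on $\{\eta\in\N^F:|\eta|\leq M\}$.

The first has only deaths, at rates $c\eta_i(|\eta|-1)$. It is a restriction of the chain \eqref{boxrates} with $N=M$, $m_{i0}=c$, and all other constants zero. To check \eqref{four}, note that all terms vanish unless some index is $0$, and by symmetry we may take $i=0$. Then $\sigma^-_{0j}\geq-c$, $\sigma^-_{kl}=0$, $\sigma^+_{0l}\geq c$ and $\sigma^+_{jk}\geq0$. So this chain preserves stability by Theorem \ref{box}.

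For the second chain, add a site $0$ holding $M-|\eta|$ particles. Let all $M$ particles move independently, from $i$ to $j$ at rate $a_{ij}$, from $i$ to $0$ at rate $d_i$, and from $0$ to $i$ at rate $b_i/M$. On the homogenization of degree $M$ of a generating function, this chain acts by substituting $P_tx$ for $x=(x_0,\dotsc,x_n)$, where $P_t$ is the one-particle transition matrix. A stochastic matrix maps $\H^{n+1}$ into itself. So by Theorem \ref{facts}(3) the second chain also preserves stability.

By the Lie product formula and Hurwitz's theorem, the chain whose generator is the sum of these two preserves stability. Call its transition function $p_t^{F,M}$. As $F\uparrow S$ and $M\to\infty$, each of its rates, and the total rate at each state, converges to that of the chain in the theorem. Let $p_t$ now denote the transition function of the latter chain. Decomposing according to the finite sequence of states visited and using Fatou's lemma, we get
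\[
\liminf p_t^{F,M}(\alpha,\beta)\geq p_t(\alpha,\beta).
\]
Because the limiting chain does not explode, $p_t(\alpha,\cdot)$ has total mass one. Thus $p_t^{F,M}(\alpha,\cdot)\to p_t(\alpha,\cdot)$ in total variation. By Theorem \ref{lv}, $\mu p_t$ is t-stable for every finitely supported stable $\mu$.

A general t-stable law on finite configurations is a total variation limit of such measures. To see this, first delete the particles outside a large finite set, and then use Theorem \ref{lv}. Since $p_t$ contracts total variation, one more application of Theorem \ref{lv} completes the proof.
\end{proof}

\begin{rem}
By Theorem \ref{lv}, the chains in Theorem \ref{main} are negatively associated at all times when started from a t-stable law, for instance from a fixed configuration. If there are at least two sites and the death rate at each site depends only on its own occupation number, then $c=0$. So on a finite set of two or more sites, the first-order models of \cite[\S3.3]{LV} are the only reaction-diffusion processes that preserve t-stability.
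\end{rem}

\begin{rem}
The ``only if'' parts of Theorems \ref{main} and \ref{box} used only decomposable initial laws. Hence a chain that keeps the laws of independently placed particles t-stable does the same for every t-stable law. Our methods are infinitesimal. They do not classify the individual linear maps that preserve $K_\kappa$, which is the several-variable form of the problem solved in \cite{branden}.
\end{rem}

\end{document}
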